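\documentclass[aps,pra,onecolumn,longbibliography]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\jj}{\mathrm{j}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ff}{\mathrm{f}}
\newcommand{\bb}{\mathrm{b}}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Multi-octave magnetic-free superconducting circulators with a rotating inductance matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We propose a traveling-wave four-port circulator that uses weak sinusoidal modulation and preserves the signal frequency on all four paths. It consists of two transmission lines whose inductance matrix rotates slowly in time. We derive explicit bounds on its scattering parameters from the telegrapher equations, with no rotating-wave approximation. The bounds include all sidebands, backscattering and group-delay dispersion. For lossless continuous lines whose group delay varies by $\pm2\%$, a $16\%$ modulation at 15~MHz gives at least 30~dB of isolation from 4 to 12~GHz. A longer line gives the same isolation over a decade. Earlier traveling-wave designs reach 20~dB over one octave and shift the frequency of the rejected signal. We also find the least error that a weak rotating modulation of given strength can achieve in the wide-band limit, and show that the design attains it.
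\end{abstract}

\maketitle

\section{Introduction}

Multiplexed readout of superconducting qubits needs isolators and circulators that cover several gigahertz and can be placed on a chip. Temporal modulation provides nonreciprocity without ferrites, and traveling-wave structures avoid the narrow bandwidth of resonators. Building on the photonic Aharonov--Bohm effect~\cite{Fang}, Zhang and Tsai proposed a pair of modulated 3-dB couplers and calculated 20~dB of isolation over 580~MHz around 6~GHz~\cite{Zhang}. Their bandwidth is limited by dispersion of the coupling and of the phase shift. Two of their four circulation paths also change the signal frequency.

Wider bands have been predicted in two ways. The first is adiabatic mode conversion. Naghiloo \textit{et al.}~\cite{Naghiloo} and Demarets \textit{et al.}~\cite{Demarets} simulated more than 20~dB of isolation from 4 to 8~GHz, with pumps at 2 and 7~GHz, respectively. These devices move the rejected signal to another frequency. To our knowledge they are the widest-band traveling-wave superconducting isolator designs so far. The second way combines modulation with delay~\cite{Galland,Biedka,Rosenthal}. It preserves frequency and, with ideal switches, has no band limit. The superconducting design of Chapman \textit{et al.}~\cite{Chapman} needs inductors tunable by a factor of 40 and square-wave controls. Its simulated bandwidth is 2.3~GHz at 20~dB, or 4.5~GHz with unlimited control bandwidth.

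Here we obtain a frequency-preserving circulator of much larger bandwidth from a weak modulation at one low frequency. Several ingredients are known. A rotating wave plate shifts the two circular polarizations in opposite directions~\cite{Garetz}. Synthetic rotation has been used in a resonant circulator~\cite{Kerckhoff} and in time-varying media~\cite{Wang,Dong}. Pairs of broadband inverters give spin echoes~\cite{Conolly} and reciprocal polarization rotators~\cite{Rangelov}. The chirped hyperbolic-secant pulse is exactly solvable~\cite{DK,Hioe}. Our contributions are a circulator built from these ideas, error bounds for its full wave equations, and a proof of optimality in the wide-band limit. All results are analytical, and no simulation or measurement is reported.

Section~\ref{sec:model} gives the structure and reduces it exactly to two frequencies. Section~\ref{sec:conv} solves the mode converters, and Section~\ref{sec:resp} gives the responses of the circulator. Section~\ref{sec:opt} determines the minimum modulation. Section~\ref{sec:disc} discusses implementation and limitations, and Section~\ref{sec:concl} concludes.

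\section{Structure design and model}\label{sec:model}

The structure has two lines, $[\uparrow]$ and $[\downarrow]$. As in Ref.~\cite{Zhang}, line-$[\uparrow]$ runs from port-1 on the left to port-2 on the right, and line-$[\downarrow]$ from port-3 to port-4. We measure the position $x$ in units of nominal delay and set the unmodulated inductance per unit length to one. The voltage and current vectors obey
\begin{equation}
\partial_x\mathbf V=-\partial_t(\mathbf L\mathbf I),\qquad \partial_x\mathbf I=-\partial_t(C\mathbf V).\label{tele}
\end{equation}
The capacitance $C$ is static, lossless and the same for both lines. It may depend on frequency, which gives the wavenumber $k(\omega)=\omega\sqrt{C(\omega)}$. We allow any dispersion with
\begin{equation}
|dk/d\omega-1|\le\nu\label{disp}
\end{equation}
from zero frequency up to the highest frequency present. The ports are the unmodulated continuations of the lines.

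The inductance matrix is modulated as
\begin{equation}
\mathbf L=\cosh2\eta+\sinh2\eta\begin{bmatrix}\cos\Theta&\sin\Theta\\ \sin\Theta&-\cos\Theta\end{bmatrix},\qquad \Theta=\Omega t+\chi(x),\label{L}
\end{equation}
with amplitude $\eta(x)$ and continuous phase $\chi(x)$. The mutual inductance and the difference of the self-inductances thus oscillate in quadrature, and the principal axes of $\mathbf L$ rotate.

Define circular modes by $V_\pm=(V_\uparrow\pm\jj V_\downarrow)/\sqrt2$, and likewise $I_\pm$. Then
\begin{equation}
(\mathbf L\mathbf I)_\pm=I_\pm\cosh2\eta+I_\mp\ee^{\pm\jj\Theta}\sinh2\eta .\label{closure}
\end{equation}
Hence mode-$[+]$ at frequency $\omega_+$ couples only to mode-$[-]$ at $\omega_-=\omega_+-\Omega$, and conversely. We call these two waves a \emph{pair}, and take $\omega_->0$. The closure is exact. By contrast, a single modulated coupling drives both sidebands, and one of them can be dropped only if it is strongly phase mismatched.

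For a given pair, put $k_\pm=k(\omega_\pm)$, $\bar k=(k_++k_-)/2$, $\varepsilon=(k_+-k_-)/2$ and $\gamma=\chi'/2$. Let $A$ and $B$ be the two-component forward and backward amplitudes, normalized to photon flux, in a frame that follows $\chi$. Appendix~A gives
\begin{gather}
A'=-\jj H_\ff A+\cdots,\qquad B'=+\jj H_\bb B+\cdots,\label{fw}\\
H_{\ff,\bb}=\bar k\cosh\eta+\bar k\sinh\eta\,\sigma_x+(\varepsilon\cosh^2\eta\pm\gamma\cosh\eta)\,\sigma_z ,\label{H}
\end{gather}
where the $\sigma$'s are Pauli matrices. The dots stand for backscattering and for a term of order $\varepsilon^2/\bar k$. Dropping them defines the \emph{forward-wave model}. We solve this model first and restore the omitted terms in Section~\ref{sec:resp}.

The device consists of two adjacent mode converters, stage-I and stage-II, each of length $2Xw$. In each stage let $\xi\in[-X,X]$ be the distance from its center in units of $w$. We choose
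\begin{equation}
\sinh\eta=\pm\mu\sech\xi,\qquad \gamma=-\varepsilon_0\cosh\eta+\frac{\beta\tanh\xi}{w\cosh\eta},\qquad \varepsilon_0=\frac\Omega2,\label{design}
\end{equation}
with the upper sign in stage-I and the lower sign in stage-II. The peak relative modulation of the inductance is about $2\mu$, and $\beta$ sets the chirp. Finally, the modulation frequency is tied to the total delay $\tau$ by
\begin{equation}
\Omega\tau=\frac\pi2,\qquad \tau=\int\cosh\eta\,dx\ \ge 4Xw .\label{quarter}
\end{equation}

The working principle is as follows. Stage-I exchanges the circular modes and shifts their frequencies by $\mp\Omega$. Stage-II exchanges them back. Between the stage centers the shifts produce phases $\pm\Omega\tau/2=\pm\pi/4$, whatever the signal frequency. The first term of $\gamma$ cancels these phases for forward waves and doubles them for backward waves. Phases of $\pm\pi/2$ on the circular modes exchange the two lines.

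\section{Chirped mode converters}\label{sec:conv}

\subsection{The two-stage echo}

Insert Eq.~(\ref{design}) into Eq.~(\ref{H}) and remove the scalar term. With $\xi$ counted along the direction of travel, both directions obey the same equation in stage-I,
\begin{equation}
\jj\,\frac{du}{d\xi}=\left[\alpha\sech\xi\,\sigma_x+\left(\beta\tanh\xi+\delta+\delta\mu^2\sech^2\xi\right)\sigma_z\right]u .\label{stage}
\end{equation}
Here $\alpha=\mu\bar kw$, and $\delta$ equals $\delta_\ff=(\varepsilon-\varepsilon_0)w$ for forward waves and $\delta_\bb=(\varepsilon+\varepsilon_0)w$ for backward waves. Equation~(\ref{disp}) gives $|\varepsilon-\varepsilon_0|\le\nu\varepsilon_0$. With Eq.~(\ref{quarter}), both detunings satisfy
\begin{equation}
|\delta|\le\bar\delta\equiv\frac{(2+\nu)\pi}{16X}.
\end{equation}

Write the propagator of Eq.~(\ref{stage}) from $-X$ to $X$ as
\begin{equation}
W=\begin{bmatrix}a&-b^*\\ b&a^*\end{bmatrix},\qquad h\equiv\operatorname{Im}a .
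\end{equation}
Stage-II differs only in the sign of $\alpha$, so its propagator is $\sigma_zW\sigma_z$. The matrix $W\sigma_z$ has trace $2\jj h$ and determinant $-1$. The Cayley--Hamilton theorem therefore gives the propagators of the two stages together:
\begin{equation}
U_\ff=(\sigma_zW)^2=1+2\jj h\,\sigma_zW,\qquad U_\bb=(W\sigma_z)^2=1+2\jj h\,W\sigma_z ,\label{echo}
\end{equation}
each evaluated at its own $\delta$. The large, frequency-dependent phase of $b$ has canceled. The error $\|U-1\|=2|h|$ depends on a single real number.

The matrix $M_\delta(\xi)$ in brackets in Eq.~(\ref{stage}) satisfies
\begin{equation}
M_\delta(-\xi)=-\sigma_zM_{-\delta}(\xi)\sigma_z .\label{sym}
\end{equation}
For $\delta=0$ this implies $W^\dagger=\sigma_zW\sigma_z$, so $a$ is real and $h=0$. Without dispersion, therefore, $U_\ff=1$ at every frequency.

\subsection{Conversion error}

Without the $\mu^2$ term and for $X=\infty$, Eq.~(\ref{stage}) is the Demkov--Kunike model~\cite{DK,Hioe}. Its probability of remaining in the initial mode is
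\begin{equation}
|a_\infty|^2=\frac{\cosh2\pi\delta+\cos\bigl(2\pi\sqrt{\alpha^2-\beta^2}\bigr)}{\cosh2\pi\delta+\cosh2\pi\beta}\le\frac{\cosh^2\pi\delta}{\cosh^2\pi\beta},\label{DKf}
\end{equation}
where the inequality holds for all $\alpha\ge\beta$. Since $\alpha$ grows with frequency, the converter has a lower band edge but no upper one.

Truncation changes $a$ by roughly $(\alpha/\beta)\sech X$. However, the contributions of the two ends nearly cancel in $\operatorname{Im}a$, which allows short stages. To state this precisely, let $\beta\le\alpha\le\alpha_2$, $\beta\ge1.5$ and $X\ge3.5$, and define
\begin{gather}
\lambda=\sqrt{\beta^2+\tfrac14},\qquad s_X=\sech X,\qquad r=\frac{\alpha_2s_X}{\sqrt{1+4(\beta-\bar\delta)^2}},\\
c=\frac{\cosh\pi\bar\delta}{\cosh\pi\beta}+2\bar\delta\mu^2+0.67\,rs_X(\lambda s_X+\alpha_2r).
\end{gather}
Appendix~B proves that, in both directions,
\begin{equation}
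|h|\le\bar h\equiv c+\frac{2\bar\delta r}{\lambda},\qquad |a|\le\bar a\equiv c+2r .\label{hbar}
\end{equation}

\section{Nonreciprocal responses}\label{sec:resp}

Return to the fixed frame, using $\int\gamma\,dx=-\varepsilon_0\tau$, and remove from each output mode its propagation factor $\ee^{-\jj k_\pm\tau}$. Up to the phases of the off-diagonal entries, the transmission matrices of a pair are
\begin{equation}
T_\ff=\ee^{\jj(\varepsilon-\varepsilon_0)\tau\sigma_z}U_\ff,\qquad T_\bb=\ee^{\jj(\varepsilon+\varepsilon_0)\tau\sigma_z}U_\bb .\label{T}
\end{equation}
The two angles differ from $0$ and $\pi/2$ by at most $\pi\nu/4$. For $h=\nu=0$ we have $T_\ff=1$ and $T_\bb=\jj\sigma_z$. In terms of the four ports this is
\begin{equation}
\mathbf S=\ee^{-\jj\omega\tau}\begin{bmatrix}0&0&0&-1\\1&0&0&0\\0&1&0&0\\0&0&1&0\end{bmatrix},
\end{equation}
an ideal circulator $1\to2\to3\to4\to1$ with no frequency shift and no external hybrid.

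We now bound the departure from this matrix. A tone at $\omega$ on one port has amplitude of modulus $1/\sqrt2$ in each circular mode. The two components belong to the pairs $(\omega,\omega-\Omega)$ and $(\omega+\Omega,\omega)$, which we label 1 and 2. Let $\varphi_1,\varphi_2$ be their angle errors. At the unwanted port on the far side, Eqs.~(\ref{echo}) and (\ref{T}) give a carrier of modulus
\begin{equation}
\tfrac12\left|\ee^{\jj\varphi_1}(1+2\jj h_1a_1)-\ee^{-\jj\varphi_2}(1-2\jj h_2a_2^*)\right|\le\frac{\pi\nu}4+2\bar a\bar h .
\end{equation}
The only other outputs are two sidebands at $\omega\mp\Omega$. Each is circular, so it divides equally between the far-side ports, with modulus $|h_ib_i|\le\bar h$ at each.

It remains to restore the terms omitted from Eq.~(\ref{fw}). Assume
\begin{equation}
\mu\le0.1,\qquad \beta\ge1.5,\qquad X\ge3.5,\qquad \nu\le0.05,\qquad \alpha\ge\beta ,\label{range}
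\end{equation}
and define
\begin{equation}
\theta=(4.4\lambda+2.9)\mu^2+2\mu s_X,\qquad e_T=\lambda\mu^3+0.02\mu^2+\sec\theta-1 .\label{theta}
\end{equation}
Appendix~C proves that, if $\theta<\pi/2$, the exact reflection matrices of a pair have norm at most $\tan\theta$. It also proves that the exact transmission matrices differ from those of the forward-wave model by at most $e_T$ in norm. Different pairs have orthogonal outputs, so the same bounds apply to a tone.

This gives the main result. \emph{Let a tone enter any port, and suppose that Eq.~(\ref{range}), $\theta<\pi/2$ and $\alpha\le\alpha_2$ hold for both of its pairs. Let $P_{\rm iso}$ be the fraction of its photons that reach the unwanted far-side port, and $P_{\rm ref}$ the fraction that return to either near-side port, both summed over all frequencies. Let $P_{\rm thru}$ be the fraction that reach the intended port at the input frequency. Then the exact solution of Eq.~(\ref{tele}) satisfies}
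\begin{align}
\sqrt{P_{\rm iso}}&\le\sqrt{\left(\pi\nu/4+2\bar a\bar h\right)^2+2\bar h^2}+e_T,\label{iso}\\
P_{\rm ref}&\le\tan^2\theta,\label{ref}\\
P_{\rm thru}&\ge1-P_{\rm iso}-P_{\rm ref}-(\sqrt2\,\bar h+e_T)^2 .\label{thru}
\end{align}
The last line follows from conservation of photon flux. Its final term bounds the sidebands at the intended port.

For a band $[\omega_1,\omega_2]$, Eq.~(\ref{disp}) gives
\begin{equation}
(1-\nu)(\omega_1-\Omega/2)\le\bar k\le(1+\nu)(\omega_2+\Omega/2).
\end{equation}
Table~\ref{tab} lists four designs with $w=\beta/(0.975\,\mu\omega_1)$. In each of them this inequality ensures $\beta\le\alpha\le\alpha_2$ throughout the band. For design D2, for example, Eq.~(\ref{iso}) reads
\begin{equation}
\sqrt{P_{\rm iso}}\le\sqrt{0.0187^2+2\times0.0116^2}+0.0046<0.030 .
\end{equation}
The isolation thus exceeds 30~dB over 8~GHz, a band more than 13 times as wide as the 20-dB band of Ref.~\cite{Zhang}.

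\begin{table}[ht]
\caption{Four designs. The middle block evaluates the quantities in Eqs.~(\ref{hbar}) and (\ref{theta}), rounded up. The last block follows from Eqs.~(\ref{iso})--(\ref{thru}) and holds at every port and every frequency in the band, for lossless continuous lines.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & D1 & D2 & D3 & D4\\ \hline
Band (GHz) & 4--12 & 4--12 & 4--12 & 1.2--12\\
Dispersion $\nu$ & 0.02 & 0.02 & 0.005 & 0.02\\
$\mu$ & 0.09 & 0.08 & 0.05 & 0.08\\
$\beta$ & 1.55 & 2 & 2.3 & 2\\
$X$ & 3.5 & 4 & 5 & 5\\
$\alpha_2/\beta$ & 3.2 & 3.2 & 3.2 & 10.5\\
Delay $\tau$ (ns) & 9.9 & 16.3 & 37.6 & 68.1\\
$\Omega/2\pi$ (MHz) & 25.4 & 15.3 & 6.66 & 3.67\\ \hline
$r$ & 0.0984 & 0.0597 & 0.0218 & 0.0713\\
$\bar h$ & 0.0342 & 0.0116 & 0.0034 & 0.0114\\
$\bar a$ & 0.218 & 0.126 & 0.046 & 0.149\\
$\theta$ & 0.0924 & 0.0825 & 0.0345 & 0.0788\\
$e_T$ & 0.0057 & 0.0046 & 0.0010 & 0.0043\\ \hline
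Isolation (dB) & $\ge24$ & $\ge30$ & $\ge42$ & $\ge30$\\
Return loss (dB) & $\ge20$ & $\ge21$ & $\ge29$ & $\ge22$\\
Insertion loss (dB) & $\le0.07$ & $\le0.04$ & $\le0.01$ & $\le0.04$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The upper band edge enters mainly through $r\propto\alpha_2\sech X$. At a fixed lower edge, the required length therefore grows only logarithmically with the band ratio. For $\nu=0$, any isolation over any finite band is obtained by choosing first $\beta$ large, then $X$ large and $\mu$ small.

\section{Minimum modulation area}\label{sec:opt}

We next ask whether another profile could do better. In this section we use the forward-wave model without dispersion and to first order in $\eta$,
\begin{equation}
H_{\ff,\bb}=\omega+\omega\,\eta(x)\sigma_x+[\Omega/2\pm\gamma(x)]\sigma_z ,\label{weak}
\end{equation}
where $\omega$ is the center frequency of the pair. The length, the frequency $\Omega$ and the profiles $\eta$ and $\gamma$ are now arbitrary. We measure the amount of modulation by its area at the lower band edge,
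\begin{equation}
\mathcal A=\omega_1\int|\eta|\,dx .
\end{equation}
The error of a design is the largest value of $\|T_\ff-1\|$ and $\|T_\bb-\jj\sigma_z\|$ for $\omega_1\le\omega\le\rho\omega_1$. Let $\mathcal E(\mathcal A,\rho)$ be the infimum of this error over all designs of area at most $\mathcal A$. We show that
\begin{equation}
\mathcal E(\mathcal A,\rho)\le\frac{\sqrt2}{\cosh(\mathcal A/2)}\quad\text{for every }\rho,\qquad
\lim_{\rho\to\infty}\mathcal E(\mathcal A,\rho)=\frac{\sqrt2}{\cosh(\mathcal A/2)} .\label{opt}
\end{equation}

\emph{Upper bound.} Take Eq.~(\ref{design}) to first order in $\eta$, with $\mu\omega_1w=\beta=\mathcal A/2\pi$. Its area is less than $\mathcal A$, and $T_\ff=1$ exactly. For backward waves $\delta=\pi/8X$. Removing the diagonal part of Eq.~(\ref{stage}) gives $a=\ee^{-2\jj\delta X}a_I=\ee^{-\jj\pi/4}a_I$. Here $a_I$ is the diagonal amplitude generated by the coupling $\alpha\sech\xi\,\ee^{2\jj(\beta\ln\cosh\xi+\delta\xi)}$ on $[-X,X]$.

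As $X\to\infty$, this coupling converges in $L^1$ to its $\delta=0$ form on the whole line, uniformly for $\beta\le\alpha\le\rho\beta$. Thus $a_I$ tends to $a_\infty$ at $\delta=0$, which is real by Eq.~(\ref{sym}). The backward error $2|h|$ tends to $\sqrt2|a_\infty|$, which is at most $\sqrt2/\cosh\pi\beta$ by Eq.~(\ref{DKf}).

\emph{Lower bound.} We use the extremal argument familiar from Chebyshev tapers~\cite{Klopfenstein} and composite pulses~\cite{Low}. For any design, removing the diagonal part of Eq.~(\ref{weak}) shows that $T_\bb$ is the propagator of $\omega\eta(\sigma_x\cos\psi+\sigma_y\sin\psi)$. The real function $\psi(x)$ does not depend on $\omega$. Put
\begin{equation}
y(\omega)=\frac{(T_\bb)_{11}-(T_\bb)_{22}}{2\jj}.
\end{equation}
By the Dyson series, $y$ is entire and even, with $y(0)=0$ and $|y|\le\ee^{\mathcal A|\omega|/\omega_1}$. For real $\omega$ the matrix $T_\bb$ lies in SU(2), so $y$ is real and $\|T_\bb-\jj\sigma_z\|^2=2(1-y)$.

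The function $\mathcal E(\mathcal A,\rho)$ is nondecreasing in $\rho$. Fix a number $E_0$ larger than its limit, and choose designs with error at most $E_0$ for a sequence $\rho\to\infty$. By Montel's theorem, a subsequence of their functions $y$ converges to an entire function with the same properties. The limit satisfies $0\le1-y\le E_0^2/2$ for all real $|\omega|\ge\omega_1$. Since it is even,
\begin{equation}
f(z)=\frac4{E_0^2}\left[1-y\Bigl(\sqrt{z^2+\omega_1^2}\Bigr)\right]-1
\end{equation}
is entire, of exponential type at most $\mathcal A/\omega_1$. It is real and bounded by one on the real axis.

The Duffin--Schaeffer inequality~\cite{Boas} states that such a function of type at most $\kappa$ obeys $|f(z)|\le\cosh(\kappa\operatorname{Im}z)$. At $z=\jj\omega_1$ this gives $4/E_0^2-1\le\cosh\mathcal A$, that is, $E_0\ge\sqrt2/\cosh(\mathcal A/2)$. This proves Eq.~(\ref{opt}).

Each further 20~dB of accuracy therefore costs about $2\ln10=4.6$~rad of area. The optimality concerns the area in the wide-band limit. For a fixed finite band a different profile may do better, and we do not claim that the length is minimal.

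\section{Discussion}\label{sec:disc}

Equation~(\ref{L}) calls for three flux-tunable inductances per cell. These are one SQUID in each line and a tunable mutual inductance, such as the rf-SQUID coupler of Ref.~\cite{Zhang} with its static part canceled. Each inductance is a constant plus a fixed combination of $\cos\Omega t$ and $\sin\Omega t$. As in Ref.~\cite{Zhang}, the flux waveform must be shaped to make the inductance sinusoidal. No microwave pump is needed. To leading order, a uniform error in the drive amplitude only rescales $\alpha$, which is harmless while $\beta\le\alpha\le\alpha_2$.

The dispersion allowance can be compared with that of a Josephson ladder. For a cell delay $\tau_c$ and plasma frequency $\omega_J$, the phase per cell $\phi$ obeys $\sin(\phi/2)=(\omega\tau_c/2)(1-\omega^2/\omega_J^2)^{-1/2}$. With $\tau_c=4$~ps and $\omega_J/2\pi=100$~GHz, the group delay rises by $3.4\%$ between zero and 12~GHz, so $\nu=0.017$. Designs D1 and D2 would need about 2500 and 4000 such cells. A plasma frequency of 50~GHz gives $\nu\approx0.05$, for which the term $\pi\nu/4$ alone limits the guarantee to 28~dB. A dielectric loss tangent of $10^{-5}$ would add about 0.05~dB of loss to D2 at 12~GHz.

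The circuit parameters of Refs.~\cite{Naghiloo} and \cite{Demarets} correspond to delays of about 10 and 7~ns for 20~dB over 4--8~GHz. At a similar delay, D1 gives 24~dB over twice that bandwidth. Those isolators also improve with length, but they do not preserve the frequency of the reverse signal. Compared with Ref.~\cite{Chapman}, the present design replaces fast, nearly complete switching by a sinusoidal swing of 10--18\%. The costs are a longer line and three modulated elements per cell with position-dependent phases.

The bounds are proved for the linear, lossless, continuous lines of Eq.~(\ref{tele}). Representing a lumped ladder by such lines with the same dispersion is the usual long-wavelength approximation, and its error is not included in $\theta$ or $e_T$. We have also not treated fabrication disorder, imbalance between the modulation quadratures, stray coupling between the lines, or signal-induced nonlinearity. Circuit simulations such as those of Refs.~\cite{Demarets,Chapman} include some of these effects and would be the next step toward a layout.

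\section{Conclusion}\label{sec:concl}

Two chirped converters with a rotating inductance matrix form a four-port circulator that preserves the signal frequency. The rotation confines the dynamics exactly to pairs of frequencies, and the two-stage echo reduces the conversion error to one real number. For continuous lines with $\pm2\%$ group-delay variation, the resulting bounds guarantee 30~dB of isolation over 4--12~GHz with a delay of 16~ns, and over a decade with 68~ns. In the wide-band limit, no weak rotating modulation of the same area has a smaller error.

\appendix
\renewcommand{\theequation}{A\arabic{equation}}\setcounter{equation}{0}
\section*{Appendix A: Exact coupled-mode equations}

Substitute
\begin{equation}
I_\pm=\sqrt{k_\pm}\,i_\pm(x)\,\ee^{\jj(\omega_\pm t\pm\chi/2)},\qquad
V_\pm=\frac{\omega_\pm}{\sqrt{k_\pm}}\,v_\pm(x)\,\ee^{\jj(\omega_\pm t\pm\chi/2)}
\end{equation}
into Eqs.~(\ref{tele}) and (\ref{closure}). With $K=\bar k+\varepsilon\sigma_z$ and $k_g=\sqrt{k_+k_-}$, the time dependence drops out:
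\begin{equation}
v'=-\jj\gamma\sigma_zv-\jj(K\cosh2\eta+k_g\sinh2\eta\,\sigma_x)\,i,\qquad i'=-\jj\gamma\sigma_zi-\jj Kv .
\end{equation}
Let $P=\ee^{\eta\sigma_x/2}$, and define $A$ and $B$ by $v=P(A+B)/\sqrt2$ and $i=P^{-1}(A-B)/\sqrt2$. We use the identities
\begin{gather}
P^{\mp1}\sigma_zP^{\pm1}=\sigma_z\cosh\eta\pm\jj\sigma_y\sinh\eta,\qquad PKP=\bar k\ee^{\eta\sigma_x}+\varepsilon\sigma_z,\\
P^{-1}(K\cosh2\eta+k_g\sinh2\eta\,\sigma_x)P^{-1}=\bar k\ee^{\eta\sigma_x}+\varepsilon\cosh2\eta\,\sigma_z+2E,
\end{gather}
where $E=\tfrac12(k_g-\bar k)\sinh2\eta\,\sigma_x\ee^{-\eta\sigma_x}$. Adding and subtracting the equations for $P^{-1}v$ and $Pi$ gives
\begin{gather}
A'=-\jj(H_\ff+E)A+(g+\jj F)B,\qquad B'=\jj(H_\bb+E)B+(g-\jj F)A,\label{exact}\\
g=-\tfrac12\eta'\sigma_x+\gamma\sinh\eta\,\sigma_y,\qquad F=\varepsilon\sinh^2\eta\,\sigma_z+E ,
\end{gather}
with $H_{\ff,\bb}$ as in Eq.~(\ref{H}). All of $H_{\ff,\bb}$, $E$, $F$ and $g$ are Hermitian. Hence the photon flux $\|A\|^2-\|B\|^2$ is conserved, and the scattering matrix of a pair is unitary.

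Let $\Sigma_{x,y,z}$ be Pauli matrices acting on the block index of $(A,B)$. At a step $\Delta\eta$, continuity of $v$ and $i$ multiplies $(A,B)$ by $\exp(-\Delta\eta\,\Sigma_x\sigma_x/2)$.

\renewcommand{\theequation}{B\arabic{equation}}\setcounter{equation}{0}
\section*{Appendix B: Truncation of the converter}

We prove Eq.~(\ref{hbar}). Write $s_\xi=\sech\xi$ and $t_\xi=\tanh\xi$. The $\mu^2$ term in Eq.~(\ref{stage}) changes $W$ by at most $|\delta|\mu^2\int s_\xi^2d\xi\le2\bar\delta\mu^2$. This is the second term of $c$, and we omit that term from Eq.~(\ref{stage}) below.

Let $f_\delta(\xi)$ be the unit solution whose direction tends to $e_1=(1,0)^{\rm T}$ as $\xi\to+\infty$. By Eq.~(\ref{sym}), $\sigma_zf_{-\delta}(-\xi)$ solves the same equation and has this direction at $-\infty$. With $f_\pm=f_{\pm\delta}(X)$, we therefore have
\begin{equation}
|f_+^\dagger W\sigma_zf_-|=|a_\infty| .
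\end{equation}
For unit vectors define the distance $D(f,f')=\arccos|f^\dagger f'|$. With a suitable choice of phase, $\|f-f'\|\le D(f,f')$. Now $W\sigma_z-\jj h$ is Hermitian, so $h=\operatorname{Im}(f_+^\dagger W\sigma_zf_+)$. Also $a=e_1^\dagger W\sigma_ze_1$. Consequently
\begin{equation}
|h|\le|a_\infty|+D(f_+,f_-),\qquad |a|\le|a_\infty|+D(f_+,e_1)+D(f_-,e_1).\label{dist}
\end{equation}

Describe a direction by the ratio $z$ of its second component to its first. The line element of $D$ is $|dz|/(1+|z|^2)\le|dz|$, and $z$ obeys
\begin{equation}
z'-2\jj(\beta t_\xi+\delta)z+\jj\alpha s_\xi(1-z^2)=0 .\label{ric}
\end{equation}
Take the trial function $z_0=p_\delta s_\xi$, with $p_\delta=\jj\alpha/[1+2\jj(\beta+\delta)]$. Since $1-t_\xi=s_\xi^2/(1+t_\xi)$, inserting it in Eq.~(\ref{ric}) leaves the residual
\begin{equation}
s_\xi^3\left[\frac{(1+2\jj\beta)p_\delta}{1+t_\xi}-\jj\alpha p_\delta^2\right].
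\end{equation}
The exact evolution is unitary and so preserves $D$. The exact and trial directions agree at $+\infty$. Their distance at $X$ is thus at most the integral of the modulus of the residual. Using $|p_{\pm\delta}|s_X\le r$ and $\int_X^\infty s_\xi^3d\xi\le s_X^3/3t_X$, this distance is at most
\begin{equation}
\frac{rs_X(\lambda s_X+\alpha_2r)}{3t_X^2}\le0.335\,rs_X(\lambda s_X+\alpha_2r)\qquad(X\ge3.5).
\end{equation}
Each trial direction is within $r$ of $e_1$. The distance between the two trial directions is at most
\begin{equation}
|p_\delta-p_{-\delta}|s_X=\frac{4|\delta|\alpha s_X}{|1+2\jj(\beta+\delta)|\,|1+2\jj(\beta-\delta)|}\le\frac{2\bar\delta r}{\lambda}.
\end{equation}
The triangle inequality, together with Eqs.~(\ref{DKf}) and (\ref{dist}), now gives Eq.~(\ref{hbar}).

\renewcommand{\theequation}{C\arabic{equation}}\setcounter{equation}{0}
\section*{Appendix C: Bounds on backscattering}

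We assume Eq.~(\ref{range}) and use $\xi$ as the variable, so that $H$, $E$, $F$ and $g$ are multiplied by $w$. Put $q=\bar kw=\alpha/\mu$. We have $\varepsilon_0w\le0.0561$, $\varepsilon w\le0.059$, $|\delta_\ff|+\delta_\bb\le0.118$ and $1.58\le\lambda\le1.055\beta$. The generator of Eq.~(\ref{exact}) is
\begin{equation}
-\jj q\Sigma_z+\Sigma_xg+\mathcal D+\mathcal N,\qquad
\mathcal D=\begin{bmatrix}-\jj(H_\ff-q)&0\\0&\jj(H_\bb-q)\end{bmatrix},\quad
\mathcal N=\begin{bmatrix}-\jj E&\jj F\\-\jj F&\jj E\end{bmatrix}.
\end{equation}
The forward-wave model keeps only $-\jj q\Sigma_z+\mathcal D$.

\emph{Size of the coupling.} Equation~(\ref{design}) gives
\begin{equation}
g=t_\xi\tanh\eta\,(\tfrac12\sigma_x+\beta\sigma_y)-\tfrac12\varepsilon_0w\sinh2\eta\,\sigma_y,\qquad \|g\|\le\mu s_\xi(\lambda|t_\xi|+0.057).
\end{equation}
Over one stage it follows that
\begin{equation}
\frac{\|g\|}q\le0.57\mu^2,\qquad \int\|g\|\le\mu(2\lambda+0.18),\qquad \int\|g\|^2\le0.742\lambda^2\mu^2 .
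\end{equation}
The function $|t_\xi\tanh\eta|$ has a single maximum on each side of the center, of height at most $\mu/2$. So the total variation of $g$, extended by zero outside the stage, is at most $\mu(2\lambda+0.113)$.

\emph{Removal of the leading coupling.} Define $\zeta$ by $\tanh2\zeta=\|g\|/q$, so that $\zeta\le0.29\mu^2$. Let $J=\Sigma_yg/\|g\|$ and $Z=\zeta g/\|g\|$, with $Z=0$ where $g=0$. Change variables by $(A,B)=\mathcal T(\tilde A,\tilde B)$, where $\mathcal T=\ee^{\Sigma_yZ}=\cosh\zeta+J\sinh\zeta$. This transformation preserves the flux and is the identity outside the device. Since $J$ anticommutes with $\Sigma_z$ and with $\Sigma_xg$,
\begin{equation}
\mathcal T^{-1}(-\jj q\Sigma_z+\Sigma_xg)\mathcal T=-\jj\sqrt{q^2-\|g\|^2}\,\Sigma_z .
\end{equation}
The new generator differs from the forward-wave generator by the following terms. We bound the integrated norm of each $2\times2$ block over one stage.

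(i) The scalar shift $q-\sqrt{q^2-\|g\|^2}$ is block diagonal and contributes at most $0.40\lambda\mu^3$.

(ii) We have $\mathcal T^{-1}\mathcal D\mathcal T-\mathcal D=\sinh^2\zeta\,(\mathcal D-J\mathcal DJ)+\tfrac12\sinh2\zeta\,[\mathcal D,J]$. Moreover,
\begin{equation}
\|H_\ff-q\|+\|H_\bb-q\|\le\alpha(2+\mu)+1.01(|\delta_\ff|+\delta_\bb)\le2.18\alpha .
\end{equation}
With $\sinh2\zeta\le1.0001\|g\|/q$, the off-diagonal contribution is at most $(2.19\lambda+0.2)\mu^2$.

(iii) We have $\mathcal T^{-1}\mathcal T'=\int_0^1\ee^{-u\Sigma_yZ}\Sigma_yZ'\ee^{u\Sigma_yZ}du$ and $\|Z'\|\le1.0001\|g'\|/2q$. The off-diagonal and diagonal parts of the integrand are bounded by $\|Z'\|\cosh2u\zeta$ and $\|Z'\|\sinh2u\zeta$, respectively. The total variation of $g$ then bounds the off-diagonal contribution by $1.1\mu^2$. This includes the jumps of $Z$ at the ends of the stage, which we regard as short intervals with generator $\pm\Sigma_yZ$.

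In both (ii) and (iii), the diagonal bound is $\tanh\zeta$ times the off-diagonal one. Together these diagonal parts contribute at most $0.09\lambda\mu^3$.

(iv) From $\bar k-k_g\le\varepsilon^2/\bar k$ we get $\int\|E\|\le0.0082\mu^2$ and $\int\|F\|\le0.127\mu^2$. Conjugation by $\mathcal T$ changes $\mathcal N$ by at most $(\ee^{2\zeta}-1)\|\mathcal N\|$. The off-diagonal and diagonal contributions are thus at most $0.13\mu^2$ and $0.01\mu^2$.

Finally, the three steps of $\eta$ act as off-diagonal generators of total norm $\sum|\Delta\eta|/2\le2\mu s_X$. Summing over both stages, we obtain
\begin{equation}
\tilde A'=-\jj\tilde H_\ff\tilde A+G\tilde B,\qquad \tilde B'=\jj\tilde H_\bb\tilde B+G^\dagger\tilde A ,
\end{equation}
where $\tilde H_{\ff,\bb}$ are Hermitian because the flux is conserved, and
\begin{equation}
\int\|G\|\le\theta,\qquad \int\|\tilde H_{\ff,\bb}-H_{\ff,\bb}\|\le\lambda\mu^3+0.02\mu^2 .\label{sums}
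\end{equation}

\emph{Reflection and transmission.} Consider incidence from the left; the other direction is treated in the same way. Write $\tilde B=R\tilde A$, with $R=0$ at the right end. Then
\begin{equation}
R'=\jj(\tilde H_\bb R+R\tilde H_\ff)+G^\dagger-RGR .
\end{equation}
The first term does not change $\|R\|$, and the others change it at a rate of at most $\|G\|(1+\|R\|^2)$. Hence $\|R(\xi)\|\le\tan\vartheta(\xi)$, where $\vartheta(\xi)\le\theta$ is the integral of $\|G\|$ from $\xi$ to the right end. This is the reflection bound.

The transmitted wave obeys $\tilde A'=(-\jj\tilde H_\ff+GR)\tilde A$. By the Dyson series, its propagator differs from the unitary propagator of $\tilde H_\ff$ by at most
\begin{equation}
\exp\left(\int\|G\|\tan\vartheta\,d\xi\right)-1\le\sec\theta-1 .
\end{equation}
Replacing $\tilde H_\ff$ by $H_\ff$ adds at most the second bound in Eq.~(\ref{sums}). The total is $e_T$, as stated in Eq.~(\ref{theta}).

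\begin{thebibliography}{99}
\bibitem{Fang} K. Fang, Z. Yu, and S. Fan, Phys. Rev. Lett. \textbf{108}, 153901 (2012).
\bibitem{Zhang} D. Zhang and J.-S. Tsai, Magnetic-free traveling-wave nonreciprocal superconducting microwave components, arXiv:2106.02928.
\bibitem{Naghiloo} M. Naghiloo, K. Peng, Y. Ye, G. Cunningham, and K. P. O'Brien, Broadband microwave isolation with adiabatic mode conversion in coupled superconducting transmission lines, arXiv:2103.07793.
\bibitem{Demarets} M. Demarets, A. M. Vadiraj, C. Caloz, and K. De Greve, Broadband magnetless isolation in a flux-pumped, dispersion-engineered transmission line, arXiv:2509.24551.
\bibitem{Galland} C. Galland \textit{et al.}, Opt. Express \textbf{21}, 14500 (2013).
\bibitem{Biedka} M. M. Biedka, R. Zhu, Q. M. Xu, and Y. E. Wang, Sci. Rep. \textbf{7}, 40014 (2017).
\bibitem{Rosenthal} E. I. Rosenthal \textit{et al.}, Phys. Rev. Lett. \textbf{119}, 147703 (2017).
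\bibitem{Chapman} B. J. Chapman, E. I. Rosenthal, and K. W. Lehnert, Phys. Rev. Applied \textbf{11}, 044048 (2019).
\bibitem{Garetz} B. A. Garetz and S. Arnold, Opt. Commun. \textbf{31}, 1 (1979).
\bibitem{Kerckhoff} J. Kerckhoff, K. Lalumi\`ere, B. J. Chapman, A. Blais, and K. W. Lehnert, Phys. Rev. Applied \textbf{4}, 034002 (2015).
\bibitem{Wang} N. Wang and G. P. Wang, Temporal Faraday effect enabled by Floquet-induced chirality, arXiv:2606.16526.
\bibitem{Dong} Z. Dong, X. Chen, and L. Yuan, Time-varying photonics: A review of theory, phenomena, and experimental platforms, arXiv:2611.13764.
\bibitem{Conolly} S. Conolly, G. Glover, D. Nishimura, and A. Macovski, Magn. Reson. Med. \textbf{18}, 28 (1991).
\bibitem{Rangelov} A. A. Rangelov and E. Kyoseva, Opt. Commun. \textbf{338}, 574 (2015).
\bibitem{DK} Yu. N. Demkov and M. Kunike, Vestn. Leningr. Univ. Fiz. Khim. \textbf{16}, 39 (1969).
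\bibitem{Hioe} F. T. Hioe, Phys. Rev. A \textbf{30}, 2100 (1984); K.-A. Suominen and B. M. Garraway, Phys. Rev. A \textbf{45}, 374 (1992).
\bibitem{Klopfenstein} R. W. Klopfenstein, Proc. IRE \textbf{44}, 31 (1956).
\bibitem{Low} G. H. Low, T. J. Yoder, and I. L. Chuang, Phys. Rev. X \textbf{6}, 041067 (2016).
\bibitem{Boas} R. P. Boas, \textit{Entire Functions} (Academic Press, New York, 1954), Chap.~6.
\end{thebibliography}

\end{document}
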